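\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}
\title{The equivariant Todd class of a toric variety, without subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\HH}{\hat H^G_*}
\newcommand{\Todd}{\operatorname{Todd}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spec}{\operatorname{Spec}}
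\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Berline and Vergne which expands the
equivariant Todd class of a toric variety on the orbit closures, with analytic
coefficients depending only on the cones. The argument takes place on the
singular variety itself. The analyticity of the coefficients and their
additivity under subdivision are obtained as consequences.
\end{abstract}

\section{Introduction}

In \cite{EML}, Berline and Vergne used a scalar product to attach a function
$\mu$ to each rational cone. It is defined by a recursion which compares the sum
of an exponential over the lattice points of the cone with its integrals over
the faces. In \cite{BV}, they proved that these functions give the equivariant
Todd class of the toric variety of any complete fan $\Sigma$:
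\begin{equation}\label{intro}
\Todd(X_\Sigma)=\sum_{\sigma\in\Sigma}\mu^*(\sigma)\,[\bar O_\sigma].
\end{equation}
Here $\bar O_\sigma$ is the orbit closure labelled by $\sigma$, and
$\mu^*(\sigma)$ is the $\mu$-function of the cone dual to $\sigma$ in its linear
span. This coefficient is analytic near $0$ on the Lie algebra of the torus. It
is independent of the rest of the fan, as required by Danilov \cite{danilov}.

We prove (\ref{intro}) in two steps. First, by removing the orbits one at a
time, we see that \emph{every} equivariant homology class is a sum
$\sum c_\sigma[\bar O_\sigma]$ in which the power series $c_\sigma$ factors
through the orthogonal projection on the span of $\sigma$. Second, we take such
an expansion of the Todd class, with unknown coefficients, and compute the
equivariant multiplicity of both sides along each orbit. The resulting equations
are exactly the recursion which defines $\mu^*$.

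Both steps can be seen on the projective line, with fixed points $p_\pm$. The
first one gives
$$
\Todd(\PP_1)=c_0\,[\PP_1]+c_+(\xi)\,[p_+]+c_-(\xi)\,[p_-]
$$
with $c_0$ a constant. Restriction to the open orbit shows that $c_0=1$. On the
chart $\C$ centered at $p_+$, we have $[p_+]=-\xi\,[\C]$ and
$\Todd(\C)=\frac{-\xi}{1-e^\xi}[\C]$. Restricting to this chart and dividing by
$-\xi$, we find
$$
\frac{1}{1-e^{\xi}}=-\frac1\xi+c_+(\xi).
$$
Thus $c_+(\xi)$ is the difference between $\sum_{n\geq0}e^{n\xi}$ and
$\int_0^\infty e^{x\xi}dx$, and this difference is by definition
$\mu^*(\R_+)(\xi)$.

\bigskip

For the ordinary Todd class, formulas with Danilov's property are due to Morelli
\cite{morelli} and to Pommersheim and Thomas \cite{PT}. The latter single out a
cycle by a choice of complementary subspaces, and our projections play the same
role.

The proof of (\ref{intro}) in \cite{BV} starts from the formula of Brion and
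Vergne \cite{BriVer} for a complete simplicial fan, written in terms of
piecewise polynomials. It passes to homology by Poincar\'e duality, and to a
general fan by refinement and push-forward. It also depends on two main results
of \cite{EML}, the analyticity of $\mu$ and its valuation property.

A second proof, which covers non-complete fans and the more general functions of
Garoufalidis and Pommersheim \cite{GP}, was given by Fischer and Pommersheim
\cite{FP1}; see \cite{FP2} for a combinatorial version of their construction.
They define a product on equivariant cycles, use it to expand the Todd class of
a smooth toric variety, and reach singular cones by subdivision. This is the
work closest to ours. In particular, for a unimodular cone, they have an
evaluation map which sends the Todd class to an exponential sum and the orbit
closures to exponential integrals. Our map $e_\sigma$ does this for every cone.
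Another approach to the analyticity of $\mu$, by algebraic Birkhoff
factorization, is due to Guo, Paycha and Zhang \cite{GPZ}.

Our two tools are classical. The filtration by orbits is used by Brylinski and
Zhang \cite[\S8]{BZ}. Equivariant multiplicities and their relation to
characters go back to Joseph \cite{joseph} and Rossmann \cite{rossmann}; see
\cite{brion} for the toric case, \cite[Chapter 8]{MS} for the computation by
free resolutions, and \cite{AGP} for the link with Riemann--Roch. Our
contribution is the observation that together they force (\ref{intro}), whatever
the singularities.

The proof consists of Lemmas \ref{expansion} and \ref{multiplicity} and of the
paragraphs which follow Theorem \ref{main}. It uses Hilbert's syzygy theorem and
the general properties of equivariant homology and Todd classes listed in
Section \ref{definitions}. No fan is subdivided, and nothing is assumed about
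$\mu$ beyond its definition. At the end we deduce the additivity of $\mu^*$ and
the fixed point formula of \cite{BZ}.

\section{Definitions and notations}\label{definitions}

\subsection{Cones}

Cones are polyhedral and rational. Let $\cc$ be a pointed cone in a real vector
space with a lattice $M$. For a linear form $\xi$ which is negative on
$\cc\setminus\{0\}$, put
$$
S(\cc)(\xi)=\sum_{x\in\cc\cap M}e^{\langle\xi,x\rangle},\qquad
I(\cc)(\xi)=\int_\cc e^{\langle\xi,x\rangle}\,dx,
$$
where $dx$ is the Lebesgue measure on the span of $\cc$ for which the lattice
points of this span have covolume $1$. In particular $S(\{0\})=I(\{0\})=1$. Both
functions have meromorphic continuations. Near $0$, each is the quotient of a
holomorphic function by a product of nonzero linear forms. (For the cones that
we need, this classical fact is obtained again in the proof of Lemma
\ref{multiplicity}.)

For $\xi$ as above and $t>0$, the number $t^{\dim\cc}S(\cc)(t\xi)$ is the
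Riemann sum of the integral $I(\cc)(\xi)$ for the lattice $tM$. The integrand
decreases exponentially on $\cc$, hence
\begin{equation}\label{riemann}
\lim_{t\to0^+}t^{\dim\cc}\,S(\cc)(t\xi)=I(\cc)(\xi).
\end{equation}

\subsection{The function attached to a cone}

Let $G$ be a complex torus of dimension $d$ with character lattice $\Lambda$.
Put $\g^*=\Lambda\otimes\R$, and fix a scalar product on the dual space $\g$.
Power series and homology groups have coefficients in $\Q$ if the scalar product
is rational, and in $\R$ otherwise.

Let $\sigma\subset\g$ be a pointed cone, $\g_\sigma$ its linear span, and
$\pi_\sigma:\g\to\g_\sigma$ the orthogonal projection. We write $R$ and
$R_\sigma$ for the rings of formal power series on $\g$ and on $\g_\sigma$.
Through Taylor expansion, meromorphic germs at $0\in\g_\sigma$ are regarded as
elements of the fraction field $\Frac R_\sigma$.

The dual of $\g_\sigma$ is $\g^*/\sigma^\perp$. Let $\Lambda_\sigma$ and
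$\check\sigma$ be the images in this space of $\Lambda$ and of the dual cone
$\sigma^*=\{x\in\g^*;\ x\geq0\mbox{ on }\sigma\}$. The cone $\check\sigma$ is
pointed. We write $\tau\leq\sigma$ when $\tau$ is a face of $\sigma$. The faces
of $\check\sigma$ are the cones $\check\sigma\cap\tau^\perp$, for
$\tau\leq\sigma$.

\begin{definition}\label{defmu}
The meromorphic germs $\mu^*(\sigma)$ at $0\in\g$ are defined by induction on
$\dim\sigma$, by requiring that $\mu^*(\sigma)$ factor through $\pi_\sigma$ and
that
\begin{equation}\label{recursion}
S(\check\sigma)=\sum_{\tau\leq\sigma}\mu^*(\tau)|_{\g_\sigma}\;
I(\check\sigma\cap\tau^\perp).
\end{equation}
\end{definition}

The restrictions make sense because $\g_\sigma$ contains $\g_\tau$. The term
$\tau=\sigma$ is $\mu^*(\sigma)|_{\g_\sigma}$, so that (\ref{recursion}) does
determine $\mu^*(\sigma)$. The image of $\check\sigma$ modulo the span of its
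face $\check\sigma\cap\tau^\perp$ is $\check\tau$. Therefore (\ref{recursion})
is the defining relation of \cite{EML} for the cone $\check\sigma$, and
$\mu^*(\sigma)=\mu(\check\sigma)\circ\pi_\sigma$ is the function of \cite{BV}.

\subsection{The toric variety and its equivariant homology}

Let $\Sigma$ be a fan in $\g$. The variety $X_\Sigma$ is covered by the charts
$U_\sigma=\Spec\C[\sigma^*\cap\Lambda]$, where the monomial of exponent $v$ has
weight $v$. Its orbits are the $O_\sigma=\Spec\C[\sigma^\perp\cap\Lambda]$, for
$\sigma\in\Sigma$. The closure $\bar O_\tau$ meets $U_\sigma$ only when
$\tau\leq\sigma$, and then
$\bar O_\tau\cap U_\sigma=\Spec\C[\sigma^*\cap\tau^\perp\cap\Lambda]$
(see \cite[\S3.1]{fulton}).

For a $G$-variety $Y$, possibly reducible, let $\HH(Y)=\prod_kH^G_k(Y)$ be its
completed equivariant Borel--Moore homology \cite[\S4]{BZ}. It is an $R$-module.
A character $v$ acts as the first Chern class of the free sheaf with one
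generator of weight $v$, and lowers the degree by $2$. An invariant closed
irreducible subvariety $Z$ has a class $[Z]$ of degree $2\dim Z$. If $f$ is a
nonzero rational function of weight $v$ on $Z$, then $-v[Z]=[\divi f]$, so our
signs are those of \cite{BV}. We use two standard facts.

\begin{itemize}
\item[(H1)] If $Z\subset Y$ is closed and invariant, push-forward and
restriction form an exact sequence
$\HH(Z)\to\HH(Y)\to\HH(Y\setminus Z)$. Both maps are $R$-linear and preserve
degrees.
\item[(H2)] If $W$ is the product of $O_\sigma$ and a representation of $G$,
possibly zero, then $\HH(W)$ is the free $R_\sigma$-module with basis $[W]$, on
which $R$ acts by restriction to $\g_\sigma$.
\end{itemize}

The first is part of the long exact sequence of Borel--Moore homology. The
second holds because $W$ is smooth and retracts equivariantly on
$O_\sigma=G/G_\sigma$, where $G_\sigma$ is the subtorus defined by $\g_\sigma$.
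The same facts before completion show that $H^G_*(X_\Sigma)$ is a finitely
generated graded module over the polynomials on $\g$. Hence $\HH(X_\Sigma)$ is
also its tensor product with $R$, which is the completion used in \cite{BV}.

\subsection{The Todd class}

For an irreducible $G$-variety $Y$, the class $\Todd(Y)\in\HH(Y)$ is by
definition the image of $\CO_Y$ under the equivariant Riemann--Roch
transformation. We need the following general properties of it; see
\cite[Theorem 3.1]{EG} and \cite[Theorem 5.1]{BZ}, which are built on
\cite[Theorem 18.3]{fultonIT}.

\begin{itemize}
\item[(T1)] The restriction of $\Todd(Y)$ to an invariant open set $U$ is
$\Todd(U)$.
\item[(T2)] $\Todd(Y)$ is the sum of $[Y]$ and of terms of lower degree.
\item[(T3)] Let $i:Y\to W$ be an equivariant closed embedding in a smooth affine
variety, and let $F_\bullet$ be a finite resolution of $i_*\CO_Y$ by equivariant
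vector bundles. Then
$$
i_*\Todd(Y)=\Big(\sum_j(-1)^j\ch F_j\Big)\td(TW)\cap[W].
$$
\end{itemize}
As usual, $\ch=\sum e^{x_k}$ and $\td=\prod x_k/(1-e^{-x_k})$ for a bundle with
equivariant Chern roots $x_k$.

\section{Expansions and multiplicities along the orbits}

\begin{lemma}\label{expansion}
Every $\alpha\in\HH(X_\Sigma)$ can be written
$$
\alpha=\sum_{\sigma\in\Sigma}c_\sigma[\bar O_\sigma],\qquad
\mbox{with } c_\sigma\in R \mbox{ and } c_\sigma=c_\sigma\circ\pi_\sigma.
$$
\end{lemma}

We call such an expansion \emph{reduced}.

\medskip
\begin{proof}
We prove the same statement for $\alpha\in\HH(Z)$, where $Z\subset X_\Sigma$ is
closed and invariant and the sum runs over the orbits in $Z$. We use induction
on the number of these orbits, starting from $Z=\emptyset$. An orbit
$O_\sigma\subset Z$ of maximal dimension is open in $Z$. By (H2), the
restriction of $\alpha$ to it is $c\,[O_\sigma]$ for some $c\in R_\sigma$. Put
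$c_\sigma=c\circ\pi_\sigma$. Then $\alpha-c_\sigma[\bar O_\sigma]$ restricts to
zero on $O_\sigma$. By (H1) it comes from $Z\setminus O_\sigma$, to which the
induction hypothesis applies.
\end{proof}

The next lemma provides the equivariant multiplicity along $O_\sigma$. We let
$R$ act on $\Frac R_\sigma$ by restriction to $\g_\sigma$.

\begin{lemma}\label{multiplicity}
For each $\sigma\in\Sigma$, there is an $R$-linear map
$e_\sigma:\HH(X_\Sigma)\to\Frac R_\sigma$ such that
$$
e_\sigma(\Todd(X_\Sigma))=S(\check\sigma),\qquad
e_\sigma([\bar O_\tau])=
\begin{cases}
I(\check\sigma\cap\tau^\perp)&\mbox{if }\tau\leq\sigma,\\
0&\mbox{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{proof}
Choose any splitting $\Lambda=(\sigma^\perp\cap\Lambda)\oplus\Lambda_\sigma$. It
gives $U_\sigma=O_\sigma\times\Spec\C[\check\sigma\cap\Lambda_\sigma]$. Let
$a_1,\dots,a_n$ be nonzero generators of the monoid
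$\check\sigma\cap\Lambda_\sigma$. They define an equivariant closed embedding
$$
i:U_\sigma\longrightarrow W=O_\sigma\times\C^n,
$$
where the coordinate $z_k$ of $\C^n$ has weight $a_k$. The $a_k$ are linear
forms on $\g_\sigma$, positive on the relative interior of $\sigma$. Put
$$
P=\prod_{k=1}^n(-a_k),\qquad D=\prod_{k=1}^n(1-e^{a_k}).
$$
By (H2), we can define an $R$-linear map $e_\sigma$ by
$$
i_*(\alpha|_{U_\sigma})=\big(P\,e_\sigma(\alpha)\big)\,[W].
$$
If $\tau$ is not a face of $\sigma$, then $\bar O_\tau$ does not meet
$U_\sigma$, and $e_\sigma([\bar O_\tau])=0$.

Now let $\tau\leq\sigma$. Put $\f=\check\sigma\cap\tau^\perp$ and
$Y=\bar O_\tau\cap U_\sigma$. Then $Y=O_\sigma\times\Spec A$, where
$A=\C[\f\cap\Lambda_\sigma]$ is a $\Lambda_\sigma$-graded quotient of
$\C[z_1,\dots,z_n]$. By Hilbert's syzygy theorem \cite[Chapter 8]{MS}, $A$ has a
finite resolution by graded free $\C[z_1,\dots,z_n]$-modules $F_j$ of finite
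rank. Let $b_{jl}$ be the weights of a homogeneous basis of $F_j$, and put
$K=\sum_{j,l}(-1)^je^{b_{jl}}$.

We use this resolution twice. First, $A$ has character $S(\f)$, and a free
module with one generator of weight $b$ has character $e^b/D$. Hence
$S(\f)=K/D$. Second, the pull-back of $F_\bullet$ to $W$ resolves $i_*\CO_Y$,
and the alternating sum of its Chern characters is $K$. The tangent bundle of
$O_\sigma$ is equivariantly trivial and $\partial/\partial z_k$ has weight
$-a_k$, so $\td(TW)=P/D$. Therefore (T3) gives
\begin{equation}\label{key}
i_*\Todd(Y)=h\,[W],\qquad\mbox{where } h=K\,\frac PD=P\,S(\f).
\end{equation}
For $\tau=\{0\}$ we have $Y=U_\sigma$ and $\f=\check\sigma$. With (T1), this
proves that $e_\sigma(\Todd(X_\Sigma))=S(\check\sigma)$.

It remains to take the leading term of (\ref{key}). Let $r=\dim\f$, so that $Y$
has codimension $n-r$ in $W$. By (T2), the series $h$ has no term of degree less
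than $n-r$, and its term of degree $n-r$ is $P\,e_\sigma([\bar O_\tau])$.
Moreover $h$ is holomorphic at $0$, since $K$ and $P/D$ are. For $-\xi$ in the
relative interior of $\sigma$, we thus obtain from (\ref{riemann})
$$
e_\sigma([\bar O_\tau])(\xi)
=\lim_{t\to0^+}\frac{t^{r-n}h(t\xi)}{P(\xi)}
=\lim_{t\to0^+}t^r S(\f)(t\xi)=I(\f)(\xi).
$$
These $\xi$ form a nonempty open subset of $\g_\sigma$, so
$e_\sigma([\bar O_\tau])=I(\f)$.
\end{proof}

\begin{example}
Let $U_\sigma$ be the quadric $z_1z_3=z_2z_4$ in $\C^4$, whose cone is not
simplicial. The equation has weight $b=a_1+a_3=a_2+a_4$, so $K=1-e^b$ for
$Y=U_\sigma$. We get
$$
e_\sigma(\Todd(U_\sigma))=\frac{1-e^b}{\prod_{k=1}^4(1-e^{a_k})},\qquad
e_\sigma([U_\sigma])=\frac{-b}{a_1a_2a_3a_4}.
$$
These are the functions $S$ and $I$ of the cone over a unit square.
\end{example}

\section{The formula for the Todd class of a toric variety}

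\begin{theorem}\label{main}
Fix a scalar product on $\g$, and let $\Sigma$ be a fan in $\g$, complete or
not. For each $\sigma\in\Sigma$, the germ $\mu^*(\sigma)$ is holomorphic at $0$,
with rational Taylor coefficients if the scalar product is rational. In
$\HH(X_\Sigma)$ we have
\begin{equation}\label{formula}
\Todd(X_\Sigma)=\sum_{\sigma\in\Sigma}\mu^*(\sigma)\,[\bar O_\sigma],
\end{equation}
and this is the only reduced expansion of $\Todd(X_\Sigma)$.
\end{theorem}

\begin{proof}
Let $\Todd(X_\Sigma)=\sum_\tau c_\tau[\bar O_\tau]$ be any reduced expansion.
There is one by Lemma \ref{expansion}. Applying the map $e_\sigma$ of Lemma
\ref{multiplicity}, we get for every $\sigma\in\Sigma$
\begin{equation}\label{same}
S(\check\sigma)=\sum_{\tau\leq\sigma}c_\tau|_{\g_\sigma}\;
I(\check\sigma\cap\tau^\perp).
\end{equation}
Since also $c_\sigma=c_\sigma\circ\pi_\sigma$, the $c_\sigma$ satisfy the two
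conditions of Definition \ref{defmu}. By induction on $\dim\sigma$, we conclude
that $c_\sigma=\mu^*(\sigma)$ in $\Frac R$. In particular $\mu^*(\sigma)$ lies
in $R$. This proves (\ref{formula}), the uniqueness and the rationality.

Finally, the series $c_\sigma$ converges. Indeed, assume this for the proper
faces of $\sigma$. Then (\ref{same}) shows that $c_\sigma|_{\g_\sigma}$ becomes
convergent after multiplication by a product of nonzero linear forms. If the
product of a formal series by a nonzero linear form converges, so does the
series, as one sees by taking the form as a coordinate. Hence
$c_\sigma|_{\g_\sigma}$ converges, and so does $c_\sigma$.
\end{proof}

Danilov's condition holds because no fan enters Definition \ref{defmu}. For a
complete fan, Theorem \ref{main} contains the main theorem of \cite{BV}.

\begin{remark}
We used only the fact that $\pi_\sigma$ is a linear projection on $\g_\sigma$.
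So the theorem holds for any choice of such projections, with $\mu^*$ defined by
(\ref{recursion}). The proof also applies without change to equivariant Chow
groups.
\end{remark}

The additivity of $\mu^*$, which \cite{BV} takes from \cite{EML}, now follows
from uniqueness.

\begin{corollary}
Let $\sigma$ be a pointed cone in $\g$ and let $\mathcal C$ be a fan with
support $\sigma$. Then
$$
\mu^*(\sigma)=\sum_{\rho\in\mathcal C,\ \dim\rho=\dim\sigma}\mu^*(\rho).
$$
\end{corollary}

\begin{proof}
The proper birational map $f:X_{\mathcal C}\to U_\sigma$ satisfies
$f_*\CO=\CO$ and $R^jf_*\CO=0$ for $j>0$ \cite[\S3.5]{fulton}. The
Riemann--Roch transformation commutes with proper push-forward, so
$f_*\Todd(X_{\mathcal C})=\Todd(U_\sigma)$. For $\rho\in\mathcal C$, let $\tau$
be the smallest face of $\sigma$ containing $\rho$. If $\dim\rho<\dim\tau$, then
$f_*[\bar O_\rho]=0$. Otherwise $f_*[\bar O_\rho]=[\bar O_\tau]$ and
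$\pi_\rho=\pi_\tau$. Thus $f_*$ transforms (\ref{formula}) for $X_{\mathcal C}$
into a reduced expansion of $\Todd(U_\sigma)$, in which the coefficient of
$[\bar O_\sigma]$ is the sum in the statement. By Theorem \ref{main}, this
coefficient is $\mu^*(\sigma)$.
\end{proof}

Lemma \ref{multiplicity} also yields the formula of Brylinski and Zhang
\cite[Theorem 9.4]{BZ}. Let $L\subset R$ be the multiplicative set generated by
the nonzero elements of $\Lambda$. When $\dim\sigma=d$, the orbit $O_\sigma$ is
a fixed point $p_\sigma$.

\begin{corollary}
In $L^{-1}\HH(X_\Sigma)$ we have
$$
\Todd(X_\Sigma)=\sum_{\sigma\in\Sigma,\ \dim\sigma=d}S(\sigma^*)\,[p_\sigma].
$$
\end{corollary}

\begin{proof}
If $\dim\sigma<d$, then $L^{-1}\HH(O_\sigma)=0$ by (H2). After localization, the
induction of Lemma \ref{expansion} therefore gives
$\Todd(X_\Sigma)=\sum_{\dim\sigma=d}u_\sigma[p_\sigma]$ with
$u_\sigma\in L^{-1}R$. For $\dim\sigma=d$ we have $R_\sigma=R$ and
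$\check\sigma=\sigma^*$. So $e_\sigma$ extends to the localized module, and
applying it gives $u_\sigma=S(\sigma^*)$.
\end{proof}

\end{document}
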